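\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\DeclareMathOperator{\hol}{Hol}

\title[Gleason--Kahane--\.Zelazko theorem by averaging]{An averaging proof of the Gleason--Kahane--\.Zelazko theorem for modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46H05 (primary), 46H25, 30H10 (secondary)}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Gleason--Kahane--\.Zelazko theorem for modules, due to Mashreghi and Ransford. The main step is an average over the four points $\pm1,\pm i$. The classical theorem is not assumed, and the proof uses no function theory, no exponentials, no factorization of polynomials and no reduction to Jordan homomorphisms. We recover the applications to Hardy spaces, and show that the same proof works for algebras with bounded spectra over any subfield of $\CC$ containing $i$.
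\end{abstract}

\maketitle

\section{A direct proof of the theorem for modules}\label{S:GKZ}

The Gleason--Kahane--\.Zelazko (GKZ) theorem recognizes the characters of a Banach algebra by the absence of invertible elements from their kernels. It is due to Gleason \cite{Gl67} and to Kahane and \.Zelazko \cite{KZ68} when the algebra is commutative, and to \.Zelazko \cite{Ze68} in general. Roitman and Sternfeld \cite{RS81} later replaced the entire functions in these arguments by polynomials. Badea \cite{Ba26a} gives a recent account of both methods, and of a third.

\begin{theorem}\label{T:GKZ}
A linear functional on a complex unital Banach algebra that sends $1$ to $1$ and vanishes at no invertible element is multiplicative.
\end{theorem}

From this, Mashreghi and Ransford deduced the following more general result \cite[Theorem~1.2]{MR15}. We shall prove it from first principles.

\begin{theorem}\label{T:module}
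Suppose that $M$ is a left module over a complex unital Banach algebra $A$, and that $S\subset M$ is a non-empty set such that:
\begin{itemize}
\item[(S1)] the submodule generated by $S$ is $M$;
\item[(S2)] $aS\subset S$ for every invertible $a\in A$;
\item[(S3)] whenever $s_1,s_2\in S$, we have $a_1s_1=a_2s_2$ for some $a_1,a_2\in A$ with $a_1S\subset S$ and $a_2S\subset S$.
\end{itemize}
If a linear functional $\Lambda:M\to\CC$ vanishes nowhere on $S$, then exactly one character $\chi$ of $A$ satisfies
\begin{equation}\label{E:main}
\Lambda(am)=\chi(a)\Lambda(m)\qquad(a\in A,~m\in M).
\end{equation}
\end{theorem}

\begin{remarks}
(i) Theorem~\ref{T:GKZ} is the case where $M=A$ and $S$ is the group of invertible elements, so it too is proved below.

(ii) The only fact about Banach algebras that we need is the one given by the geometric series:
\begin{equation}\label{E:Neumann}
\lambda1-x\text{ is invertible whenever }|\lambda|>\|x\|.
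\end{equation}
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{T:module}]
\emph{Step 1: a uniform bound.}
For $s\in S$ and $x\in A$, put $\chi_s(x):=\Lambda(xs)/\Lambda(s)$. Then $\chi_s$ is linear and $\chi_s(1)=1$. Since $\Lambda$ vanishes at $(\chi_s(x)1-x)s$, condition (S2) shows that $\chi_s(x)1-x$ is not invertible. By \eqref{E:Neumann},
\begin{equation}\label{E:bound}
|\chi_s(x)|\le\|x\|\qquad(x\in A,~s\in S).
\end{equation}

\emph{Step 2: each $\chi_s$ is a character.}
Fix $a,b\in A$ with $\|b\|<1/2$, and set
\[
d(s):=\chi_s(ab)-\chi_s(a)\chi_s(b),\qquad
F(s):=|\chi_s(a)|^2+|d(s)|,\qquad
K:=\sup_S F.
\]
By \eqref{E:bound}, $K$ is finite. For $s\in S$ and $z\in\{\pm1,\pm i\}$, consider
\[
t_z:=\bigl(1-z\chi_s(b)+zb\bigr)s.
\]
This lies in $S$ by \eqref{E:Neumann} and (S2), because $|1-z\chi_s(b)|>1/2>\|zb\|$. Also $\Lambda(t_z)=\Lambda(s)$, so
\[
\chi_{t_z}(x)=\chi_s(x)+z\bigl(\chi_s(xb)-\chi_s(x)\chi_s(b)\bigr)\qquad(x\in A).
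\]
Taking $x=a,\,b,\,ab$, we find that
\[
\chi_{t_z}(a)=\chi_s(a)+z\,d(s)
\qquad\text{and}\qquad
d(t_z)=d(s)+\alpha z+\beta z^2,
\]
with $\alpha,\beta$ independent of $z$. Now average over the four values of $z$. Both $z$ and $z^2$ have mean zero. Hence the mean of $|\chi_{t_z}(a)|^2$ is $|\chi_s(a)|^2+|d(s)|^2$, and by the triangle inequality the mean of $|d(t_z)|$ is at least $|d(s)|$. As $F(t_z)\le K$, it follows that
\begin{equation}\label{E:gain}
F(s)+|d(s)|^2\le K\qquad(s\in S).
\end{equation}

Choose $s_n\in S$ with $F(s_n)\to K$. By \eqref{E:gain} we have $d(s_n)\to0$, and so $K=\lim|\chi_{s_n}(a)|^2\le\|a\|^2$. In particular,
\[
|\chi_s(ab)-\chi_s(a)\chi_s(b)|\le\|a\|^2\qquad(s\in S).
\]
Here $a$ was arbitrary. Replacing it by $\epsilon a$, dividing by $\epsilon$ and letting $\epsilon\to0^+$, we get $\chi_s(ab)=\chi_s(a)\chi_s(b)$. By linearity, the restriction on $\|b\|$ can be dropped.

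\emph{Step 3: conclusion.}
Writing $m=bs$, we can restate Step~2 as
\begin{equation}\label{E:cyclic}
\Lambda(am)=\chi_s(a)\Lambda(m)\qquad(a\in A,~s\in S,~m\in As).
\end{equation}
Given $s_1,s_2\in S$, condition (S3) supplies $m\in As_1\cap As_2\cap S$. As $\Lambda(m)\ne0$, we see from \eqref{E:cyclic} that $\chi_{s_1}=\chi_{s_2}$. Thus a single character $\chi$ satisfies \eqref{E:main} on all the submodules $As$, and hence on their sum, which is $M$ by (S1). Uniqueness follows on taking $m\in S$ in \eqref{E:main}.
\end{proof}

\begin{remarks}
(i) The functionals $\chi_s$ come from \cite{MR15}, and Step~3 is a condensed form of the argument given there. In place of Step~2, that paper quotes Theorem~\ref{T:GKZ}. The usual proofs of that theorem have two stages. The first establishes $\chi(a^2)=\chi(a)^2$, either by a case of Hadamard's factorization theorem or, following \cite{RS81}, by estimating the roots of $\chi((z1-a)^n)$ and letting $n\to\infty$. The second passes from squares to products, and needs a separate algebraic argument when $A$ is non-commutative. The whole of the polynomial route to Theorem~\ref{T:module} is written out in \cite[\S\S2--3]{MR18}. Step~2 replaces both stages by the inequality \eqref{E:gain}.

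(ii) The closest earlier argument that we know of comes from work on invertibility-preserving maps $T$ between Banach algebras. Badea \cite[\S2]{Ba26b}, adapting an argument that he credits to Aznay and Chabbabi, bounds the spectral radius of $T(ae^{zb})T(e^{zb})^{-1}$ independently of $z$, and applies Liouville's theorem for subharmonic functions. For scalar-valued $T$ this also yields Theorem~\ref{T:GKZ} in one stage: in our notation, $z\mapsto\chi_{e^{zb}s}(a)$ is a bounded entire function whose derivative at $0$ is $d(s)$. So the idea of exploiting the uniformity in \eqref{E:bound} is already present there. That route is brief once one has the exponential function of $A$, the holomorphy of its composition with a continuous functional, and Liouville's theorem. Step~2, which we believe to be new, needs none of these: the denominator $\Lambda(t_z)$ is constant, so only polynomials of degree at most two appear.

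(iii) Two devices in Step~2 are familiar from other subjects. Multiplication by a centred linear factor, which preserves total mass, underlies Eldan's stochastic localization \cite{El13}. Adding a strictly convex term before maximizing is the standard way to prove a weak maximum principle.
\end{remarks}

\section{Consequences for Hardy spaces}\label{S:Hardy}

For completeness, we recall how the two principal applications in \cite{MR15} follow from Theorem~\ref{T:module}. The deductions are essentially those of that paper.

Let $\hol(\DD)$ be the space of holomorphic functions on the unit disk $\DD$, let $H^p$ $(0<p\le\infty)$ be the Hardy spaces, and write $u(z):=z$. The \emph{outer} functions are those of the form
\[
g(z)=\gamma\exp\Bigl(\int_0^{2\pi}\frac{e^{i\theta}+z}{e^{i\theta}-z}\log G(e^{i\theta})\,\frac{d\theta}{2\pi}\Bigr)\qquad(z\in\DD),
\]
where $|\gamma|=1$ and $G$ is a non-negative function on the unit circle $\TT$ with $\log G\in L^1(\TT)$. We call $G$ the \emph{modulus} of $g$. Clearly products and quotients of outer functions are outer. We use three standard facts, for which see \cite{Du70}:
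\begin{itemize}
\item[(H1)] an outer function lies in $H^p$ if and only if its modulus lies in $L^p(\TT)$;
\item[(H2)] each $f\in H^p$ is a function in $H^\infty$ times an outer function in $H^p$;
\item[(H3)] the invertible elements of $H^\infty$ are outer, and so is $u-\lambda$ for $|\lambda|\ge1$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~2.1]{MR15}}]\label{T:Hardy}
Let $0<p\le\infty$. If $\Lambda$ is a linear functional on $H^p$, continuous or not, whose kernel contains no outer function, then $\Lambda$ is a non-zero multiple of evaluation at a point of $\DD$.
\end{theorem}

\begin{proof}
Regard $H^p$ as a module over $H^\infty$, and let $S$ consist of its outer functions. Then (H2) gives (S1), and (H3) gives (S2). If $s_1,s_2\in S$ have moduli $G_1,G_2$, let $t$ be an outer function with modulus $\min(G_1,G_2)$. The functions $a_j:=t/s_j$ are outer, and bounded by (H1), so (S3) holds.

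Let $\chi$ be the character provided by Theorem~\ref{T:module}, and put $w:=\chi(u)$. Then $\Lambda((u-w)k)=0$ for every $k\in H^p$. The choice $k=1$ shows that $u-w$ is not outer, so $w\in\DD$ by (H3). For $f\in H^p$, the choice $k=(f-f(w))/(u-w)\in H^p$ gives $\Lambda(f)=\Lambda(1)f(w)$. Finally, $\Lambda(1)\ne0$ since $1\in S$.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.2]{MR15}}]\label{T:composition}
Let $0<p\le\infty$. Every linear map $T:H^p\to\hol(\DD)$ that takes outer functions to zero-free functions has the form $Tf=\psi\cdot(f\circ\phi)$, where $\phi,\psi\in\hol(\DD)$, $\phi(\DD)\subset\DD$ and $\psi$ is zero-free.
\end{theorem}

\begin{proof}
For each $z\in\DD$, Theorem~\ref{T:Hardy} yields numbers $\psi(z)\ne0$ and $\phi(z)\in\DD$ such that $(Tf)(z)=\psi(z)f(\phi(z))$ for all $f\in H^p$. These depend holomorphically on $z$, because $\psi=T1$ and $\phi=Tu/T1$.
\end{proof}

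\section{Extensions to other algebras}\label{S:other}

Since the proof of Theorem~\ref{T:module} uses so little, it still applies when there is no exponential function and polynomials need not have roots.

Let $\FF$ be a subfield of $\CC$, and let $A$ be a unital associative algebra over $\FF$, with no topology. For $x\in A$, define
\[
r(x):=\sup\{|\lambda|:\lambda\in\FF,~\lambda1-x\text{ is not invertible}\},
\]
where $\sup\emptyset:=0$. We say that $A$ has \emph{bounded spectra} if $r(x)<\infty$ for all $x\in A$. An example with $\FF=\QQ(i)$ is the algebra of rational functions with coefficients in $\QQ(i)$ and no poles in $\overline{\DD}$.

\begin{theorem}\label{T:field}
Let $\FF$ be a subfield of $\CC$ containing $i$, and let $A$ be a unital $\FF$-algebra with bounded spectra. Let $M$ be a left $A$-module with a non-empty subset $S$ satisfying (S1)--(S3). If an $\FF$-linear map $\Lambda:M\to\FF$ vanishes nowhere on $S$, then exactly one unital $\FF$-algebra homomorphism $\chi:A\to\FF$ satisfies \eqref{E:main}.
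\end{theorem}

\begin{proof}
In \S\ref{S:GKZ} we used only three properties of the norm: it is finite, it is absolutely homogeneous, and it satisfies \eqref{E:Neumann}. For scalars in $\FF$, the function $r$ has all three. The scalars $\pm1$, $\pm i$ and $\chi_s(x)$ belong to $\FF$, and the rescalings of $a$ and $b$ can be made with rational numbers. The proof therefore goes through with $r(x)$ in place of $\|x\|$.
\end{proof}

\begin{remarks}
(i) When $\FF=\CC$, $M=A$ and $S$ is the group of invertible elements, this is a theorem of Roitman and Sternfeld \cite{RS81}.

(ii) The result is false for $\FF=\RR$. The familiar counterexample is integration on the algebra of real continuous functions on $[0,1]$. Step~2 shows where the difference lies: an average over non-zero real values of $z$ cannot remove the term $\beta z^2$.

(iii) The hypothesis of bounded spectra cannot be omitted either. On the polynomial algebra $\CC[X]$, the functional $q\mapsto(q(0)+q(1))/2$ sends $1$ to $1$ and vanishes at no invertible element, but it is not multiplicative.
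\end{remarks}

\end{document}
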